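\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\syn}{\mathrm{Syn}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\hz}{\mathrm{H}\mathbb{F}_2}
\newcommand{\km}{\mathrm{k}^M}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
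\newcommand{\cX}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Com}{\mathrm{Comod}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{\textsc{Real isotropic motivic spectra\\ over arbitrary fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach a category of real isotropic motivic spectra to every preordered field. Its cellular part consists of the modules over a flat $E_\infty$-algebra in $\F$-synthetic spectra, which lifts the Rees algebra of the reduced Witt ring. This computes the real isotropic stable stems of all fields, integrally and without finiteness assumptions. It also shows that the Adams filtration governs how the signature of a stable homotopy class varies with the ordering. We then recover the whole cellular category from the space of orderings, provided this space is finite or has stability index at most $7$.
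\end{abstract}

\section{Introduction}

Over $\C$ and $\R$, large parts of stable motivic homotopy theory have models that do not mention varieties. After $p$-completion, cellular motivic spectra over $\C$ form a deformation of spectra with algebraic special fiber \cite{GWX}, and agree with even $\mathrm{MU}$-synthetic spectra \cite{P}. Burklund, Hahn and Senger obtained a $C_2$-equivariant model for Artin--Tate spectra over $\R$, and called a description of this kind a Galois reconstruction \cite{BHS}. Bachmann, Burklund and Xu reconstructed completed cellular categories over fields of small cohomological dimension, and determined the completed motivic stable stems of almost all fields \cite{BBX}.

A second way of simplifying motivic categories is Vishik's isotropic localization, in which anisotropic varieties are set to zero \cite{V}. Over a flexible field it leaves a purely algebraic cellular category \cite{T1}. Over $\R$, Tanania killed the quadrics $\sum x_i^2=0$ and proved that the resulting cellular category is the category $\syn_{\F}$ of $\F$-synthetic spectra, with no completion \cite{T}. The classical Adams spectral sequence is thus visible in the algebraic geometry of a real closed field.

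A real closed field has one ordering. A general field has a profinite space of them, and this space carries a rich structure that records the real valuations of the field \cite{La,Ma}. It is natural to ask how Tanania's theorem interacts with this structure.

\begin{ques}\label{mainques}
What is the real isotropic homotopy theory of an arbitrary field? Can it be reconstructed from $\syn_{\F}$ and the space of orderings?
\end{ques}

We answer the question for the homotopy ring of the sphere over every field. For the cellular category we answer it when the space of orderings is finite, and when it has stability index at most $7$. We have not been able to remove these hypotheses.\\

\textbf{Main results.} Let $T$ be a preordering of a field $k$, for instance the set of sums of squares in a formally real field, and let $X_T$ be the space of orderings containing $T$. We define an idempotent algebra $\un_T$ in $\SH(k)$ which kills exactly those smooth varieties that have no point over the real closure of any $P\in X_T$. We write $\SH^T_{cell}(k)$ for the category of cellular $\un_T$-modules. For $k=\R$ this is Tanania's category. We denote its unit by $\bS$, so that $\pi_{**}(\bS)$ is the homotopy of the $\F$-synthetic sphere.

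Let $W_T\subset C(X_T,\Z)$ be the ring of signatures of quadratic forms over $k$, and let $I_T$ be the ideal of signatures of even-dimensional forms. Put $I_T^*=\bigoplus_{w\in\Z}I_T^w$, where $I_T^w=W_T$ for $w\leq0$, and place $I_T^w$ in bidegree $(-w,-w)$. This is an algebra over
$$A\coloneqq\Z[\rho,\eta]/(2+\eta\rho)\subset\pi_{**}(\bS),$$
with $\rho$ acting as $2\in I_T^1$ and $\eta$ as $-1\in I_T^{-1}$.

\begin{thm}[Theorem \ref{flat}]
For every preordered field $(k,T)$, the $A$-algebra $I_T^*$ is flat, and there is a natural isomorphism of bigraded rings
$$\pi_{**}(\un_T)\cong\pi_{**}(\bS)\otimes_AI_T^*.$$
The category $\SH^T_{cell}(k)$ is the category of modules over an $E_\infty$-algebra $\cO_T$ in $\SH^{iso}_{cell}(\R)\simeq\syn_{\F}$ with this homotopy ring.
\end{thm}

A class in $\pi_{p,q}(\un_T)$ has a real realization at each ordering. These form its signature, a locally constant function from $X_T$ to the classical stable stem $\pi_{p-q}$. Denote by $F^*\pi_*$ the mod $2$ Adams filtration.

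\begin{thm}[Theorem \ref{signatures}]
The signatures of classes in $\pi_{p,q}(\un_T)$ are exactly the finite sums of functions
$$\alpha\cdot\mathbf 1_{\{a_1<0,\dots,a_j<0\}},\qquad j\geq0,\quad a_i\in k^\times,\quad\alpha\in F^{2q-p+j}\pi_{p-q}.$$
\end{thm}

Each inequality therefore costs one step of Adams filtration. As a consequence, the fan congruences of Becker and Br\"ocker for signatures of quadratic forms \cite{BB} extend to all motivic stable stems of all fields (Corollary \ref{fans}).

\begin{thm}[Theorems \ref{finite} and \ref{seven}]
Suppose that $X_T$ is finite, or that its stability index is at most $7$. Then $\cO_T$, and hence the symmetric monoidal $\infty$-category $\SH^T_{cell}(k)$, depends up to equivalence only on the space of orderings. In the finite case, $\cO_T$ is obtained from $\bS$ by an explicit sequence of fiber products over $\bS/\rho$ and smash products with $\bS\times_{\bS/\rho}\bS$.
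\end{thm}

Finite spaces can have any stability index. The second case includes the function fields of all real varieties of dimension at most $7$. Finally, the algebraic special fiber turns out to be an isotropic localization in its own right, already over $\Q(\sqrt2)$.

\begin{thm}[Theorem \ref{two}]
If $P$ and $P'$ are distinct orderings of a field, then the category of cellular $\un_P\wedge\un_{P'}$-modules is equivalent to the derived category of comodules over the dual Steenrod algebra.
\end{thm}

We rely on the results of \cite{T} over $\R$, on Vishik's computation of the motivic cohomology of a point localized away from a Pfister quadric \cite{V}, and on Bachmann's description of $\rho$-periodic spectra \cite{B}. The idea of comparing the sphere of a field with a sum of negative powers of $\gm$, indexed by symbols, comes from \cite{BBX}. Related tensor triangular questions for motives are studied in \cite{S,SS}.\\

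\textbf{Outline.} Section 2 collects notation. Section 3 constructs $\un_T$ and computes its $\rho$-periodization and its $\mbp$-homology. Section 4 determines the isotropic stable stems, and Section 5 their signatures. Section 6 treats finite spaces of orderings. Section 7 treats stability index at most $7$ by obstruction theory.

\section{Notation}

\begin{tabular}{c|l}
$\SH(k)$, $\un$ & motivic spectra over $k$, motivic sphere\\
$\mgl$, $\mbp$ & algebraic cobordism, motivic Brown--Peterson spectrum at $2$\\
$\hz$ & mod $2$ motivic cohomology spectrum\\
$\km_*(k)$ & Milnor K-theory mod $2$\\
$[a]$, $\rho$, $\eta$ & class of $a\in k^\times$ in $\pi_{-1,-1}(\un)$, the class $[-1]$, the Hopf map\\
$k_P$ & real closure of $k$ at an ordering $P$\\
$C(X,M)$ & locally constant functions $X\to M$\\
$\pi_n$, $F^s\pi_n$ & classical stable stem, its mod $2$ Adams filtration\\
$\A_*$ & dual Steenrod algebra\\
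$\mathcal D(\A_*\text{-}\Com_*)$ & derived category of graded comodules, in the sense of \cite{T}
\end{tabular}\\

We put $F^s\pi_n=\pi_n$ for $s\leq0$. An algebra in an $\infty$-category always means an $E_\infty$-algebra. It is convenient to regrade homotopy groups by
$$\Pi_d(E)_w\coloneqq\pi_{d-w,-w}(E),\qquad\Pi_d(E)\coloneqq\bigoplus_w\Pi_d(E)_w.$$
We call $w$ the Milnor degree. It is raised by $\rho$ and lowered by $\eta$. We say that $E$ is $d$-connective if $\Pi_i(E)=0$ for $i<d$. By Morel's theorems \cite{Mo}, $\un$ is $0$-connective and the ring $\Pi_0(\un)$ is generated by $\eta$ and the classes $[a]$, which satisfy $[ab]=[a]+[b]+\eta[a][b]$.

A preordering of $k$ is a subset $T$ that is closed under sums and products, contains the squares, and does not contain $-1$. It is the intersection of the orderings in $X_T$. Hence $G_T\coloneqq k^\times/T^\times$ embeds in $C(X_T,\{\pm1\})$, and the space of orderings of $T$ is the pair $(X_T,G_T)$. It determines $I_T^*$. For $w\geq1$, the group $I_T^w$ is generated by the functions $2^w\cdot\mathbf 1_{\{a_1<0,\dots,a_w<0\}}$. The stability index is at most $s$ if $I_T^{s+1}=2I_T^s$. Our references for these notions are \cite{La,Ma}.

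\section{Isotropic localization at a preordering}

Fix a preordered field $(k,T)$. A $T$-Pfister form is a form
$$\varphi=\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_n\rangle,\qquad n\geq1,\quad t_i\in T^\times.$$
Its symbol is $\alpha_\varphi=\{-t_1,\dots,-t_n\}\in\km_n(k)$, and we write $Q_\varphi$ for its projective quadric. The spectrum
$$\widetilde\cX_\varphi\coloneqq\cof(\Sigma^\infty_+\check{\mathrm C}(Q_\varphi)\to\un),$$
where $\check{\mathrm C}$ is the \v Cech nerve, is an idempotent algebra, as in \cite[Proposition 3.3]{T}. Divisibility of Pfister forms makes these algebras a filtered system.

\begin{dfn}
The $T$-isotropic sphere is the idempotent algebra $\un_T\coloneqq\colim_\varphi\widetilde\cX_\varphi$. We denote by $\SH^T_{cell}(k)$ the localizing subcategory of $\SH(k)$ generated by the spectra $\Sigma^{0,q}\un_T$ for $q\in\Z$.
\end{dfn}

For $k=\R$ this is the spectrum $\un^{iso}$ of \cite{T}. In general, the fiber $\cX_T$ of $\un\to\un_T$ is a colimit of spectra $\Sigma^\infty_+Q_\varphi^{\times m}$ with $m\geq1$. It follows that $\un_T$ is very effective and $0$-connective, and that $\Pi_0(\un)\to\Pi_0(\un_T)$ is surjective. Since $\mathrm{Spec}\,k(\sqrt{-1})$ is killed, so is its Euler characteristic, which is a unit times $2+\eta\rho$. Therefore
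\begin{equation}\label{h}
2+\eta\rho=0\quad\text{in }\pi_{0,0}(\un_T),
\end{equation}
see \cite[Proposition 4.2]{T}. In particular $-\langle-1\rangle=1$, so $\Pi_0(\un_T)$ is central in $\pi_{**}(\un_T)$.

\begin{prop}\label{generic}
Real realization at the orderings in $X_T$ induces isomorphisms
$$\pi_{p,q}(\un_T[\rho^{-1}])\cong C(X_T,\pi_{p-q}).$$
\end{prop}
\begin{proof}
By \cite[Theorem 35]{B}, $\SH(k)[\rho^{-1}]$ is the category of sheaves of spectra on the profinite space of all orderings of $k$. If $P\in X_T$, no $Q_\varphi$ has a $k_P$-point, so the stalk of $\un_T$ at $P$ is the sphere. If $P\notin X_T$, some form $\langle1,t\rangle$ is isotropic over $k_P$, so the stalk is zero. Hence $\un_T[\rho^{-1}]$ is the constant sheaf on the closed subspace $X_T$.
\end{proof}

We call the resulting map $\sgn:\pi_{p,q}(\un_T)\to C(X_T,\pi_{p-q})$ the signature. It sends $\rho$ to $1$, $\eta$ to $-2$, and $[a]$ to $\mathbf 1_{\{a<0\}}$.

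\begin{prop}\label{killed}
Let $U$ be a smooth $k$-scheme of finite type. Then $\un_T\wedge\Sigma^\infty_+U\simeq0$ if and only if $U(k_P)=\emptyset$ for all $P\in X_T$.
\end{prop}
\begin{proof}
If $U$ has a $k_P$-point, then over $k_P$ the spectrum $\un_T$ is a retract of $\un_T\wedge\Sigma^\infty_+U$. It is non-zero there by the previous proof.

Conversely, suppose that there are no such points, and let $x\in U$. By the Artin--Lang theorem, no ordering in $X_T$ extends to $k(x)$. Hence $1+\sum t_iy_i^2=0$ for some $t_i\in T^\times$ and $y_i\in k(x)$, and the form $\bigotimes\langle1,t_i\rangle$ is isotropic over $k(x)$. By noetherian induction, a single $\varphi$ is isotropic over all residue fields of $U$. Pullback to the points of $U$ is conservative \cite[Proposition B.3]{BHo}, so $\widetilde\cX_\varphi$ vanishes in $\SH(U)$. The smooth projection formula gives $\widetilde\cX_\varphi\wedge\Sigma^\infty_+U\simeq0$.
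\end{proof}

\begin{dfn}
Let $R_T$ be the quotient of $\km_*(k)$ by the ideal of elements annihilated by some $\alpha_\varphi$.
\end{dfn}

The symbols $\alpha_\varphi$ are non-zero and closed under multiplication by $\rho$. So $R_T$ is $\F$ in degree $0$ and has no $\rho$-torsion. Being graded and bounded below, it is a free $\F[\rho]$-module. If $T$ is an ordering, the relation $\{t,-t\}=0$ shows that $R_T=\F[\rho]$.

The next result extends \cite[Theorem 3.18]{T}, and starts from the same splitting.

\begin{prop}\label{mbp}
We have $\Pi_0(\mbp\wedge\un_T)\cong R_T$, and $\Pi_d(\mbp\wedge\un_T)=0$ for $d\neq0$.
\end{prop}
\begin{proof}
By \cite[Theorem 7.12]{H}, $\hz\simeq\mbp/(v_0,v_1,\dots)$ as $\mgl$-modules, where the $v_j$ lie in the ideal of cobordism classes with even Chern numbers. This ideal is generated by $2$ together with any of its elements of dimensions $d=2^j-1$, one for each $j\geq1$, whose numbers $s_d$ are not divisible by $4$ (see \cite[Section 4.4]{LM}). The quadric $x_0^2+\dots+x_{d+1}^2=0$ is such an element: it is anisotropic, and $s_d=2(d+2-2^d)$. These quadrics and $\mathrm{Spec}\,k(\sqrt{-1})$ are killed by $\un_T$. Hence every $v_j$ vanishes in $\pi_{**}(\mgl\wedge\un_T)$, and
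$$\hz\wedge\un_T\simeq\mbp\wedge\un_T\wedge\bigwedge_{j\geq0}\big(\un\vee\Sigma^{2^{j+1}-1,2^j-1}\un\big).$$
The $j$-th factor shifts the index of $\Pi_*$ by $0$ or $2^j$. Up to shifts of Milnor degree, we obtain
$$\Pi_d(\hz\wedge\un_T)\cong\bigoplus_{i=0}^d\Pi_i(\mbp\wedge\un_T).$$

On the other hand, \cite[Theorem 3.5]{V} states that for an $n$-fold form $\varphi$
$$\pi_{**}(\hz\wedge\widetilde\cX_\varphi)\cong\frac{\big(\km_*(k)/\mathrm{Ann}(\alpha_\varphi)\big)[r_0,\dots,r_{n-1}]}{(r_j^2-\rho r_{j+1}:0\leq j\leq n-2)},$$
with $r_j$ in bidegree $(2^{j+1}-1,2^j-1)$. Passing to the colimit gives the claim for $d=0$. For fixed $d$ and large $n$, the module $\Pi_d(\hz\wedge\widetilde\cX_\varphi)$ is generated by one element, in a degree independent of $\varphi$. So $\Pi_d(\hz\wedge\un_T)$ is a cyclic module over the connected graded ring $\km_*(k)$, and is indecomposable. Its summand for $i=0$ is non-zero, so the other summands vanish.
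\end{proof}

\section{The isotropic stable stems}

Let $\cS$ be the cellular isotropic category of $\Q$ with its unique ordering, and let $\bS$ be its unit. Proposition \ref{base} below reconciles this with the notation of the introduction.

\begin{dfn}
Base change gives a symmetric monoidal functor $\cS\to\SH^T_{cell}(k)$. We denote by $\cO_T$ the image of $\un_T$ under its right adjoint. This is an algebra in $\cS$, functorial in $(k,T)$.
\end{dfn}

Both categories are generated by compact invertible spheres. The right adjoint is therefore conservative, preserves colimits and satisfies the projection formula. By the Barr--Beck--Lurie theorem there is a symmetric monoidal equivalence
$$\SH^T_{cell}(k)\simeq\cO_T\text{-}\Mod.$$
We have $\pi_{**}(\cO_T)=\pi_{**}(\un_T)$ and, as $\mbp$ is cellular, $\pi_{**}(\mbp\wedge\cO_T)=R_T$.

\begin{lem}\label{hurewicz}
Let $E\in\cS$ be $d$-connective. Then $\Pi_d(\mbp\wedge E)\cong\Pi_d(E)/\eta$. If $\mbp\wedge E\simeq0$, then $\eta$ acts invertibly on $E$.
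\end{lem}
\begin{proof}
We can build $E$ from cells $\Sigma^{p,q}\bS$ with $p-q\geq d$, so $E$ is $d$-connective for the homotopy $t$-structure on $\SH(\Q)$. The spectra $\un_{(2)}/\eta$ and $\mbp$ are connective and have the same zeroth truncation \cite[Theorem 3.8]{H}. This gives the first claim, since $\Pi_d(E)/\eta$ is killed by $2$ by \eqref{h}.

If $\mbp\wedge E\simeq0$, apply the first claim to $E/\eta$. A lowest non-zero module $\Pi_i(E/\eta)$ would be both $\eta$-divisible and killed by $\eta^2$. Hence $E/\eta\simeq0$.
\end{proof}

Call $E\in\cS$ complete if the limit of the tower $\dots\xrightarrow{\eta}\Sigma^{1,1}E\xrightarrow{\eta}E$ vanishes in $\cS$. Complete objects are closed under cofibers, and a complete object on which $\eta$ is invertible is zero.

\begin{lem}\label{complete}
If $k$ has finite virtual $2$-cohomological dimension, then $\cO_T/\rho$ is complete.
\end{lem}
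\begin{proof}
Over such a field, $E^\wedge_2\to E^\wedge_{2,\eta}$ is an isomorphism on $\pi_{**}$ for every very effective $E$ \cite[Theorem 5.1]{BH}. Take $E=\un_T$ and reduce modulo $\rho$. By \eqref{h}, $2$ acts nilpotently on $\un_T/\rho$, so this spectrum is already $2$-complete.
\end{proof}

\begin{prop}\label{base}
Base change is an equivalence $\cS\simeq\SH^{iso}_{cell}(\R)$. Moreover, $\Pi_0(\bS)=A$.
\end{prop}
\begin{proof}
Let $E$ be the cofiber of $\bS\to\cO_{\R_{\geq0}}$. By Proposition \ref{mbp} and Lemma \ref{hurewicz}, $\eta$ is invertible on $E$. By Lemma \ref{complete}, $E/\rho$ is complete, hence zero. Thus $E\simeq E[\rho^{-1}]$, which vanishes by Proposition \ref{generic}.

Over $\R$ we have $[b^2]=(2+\eta\rho)[b]=0$ in $\Pi_0(\un^{iso})$, so this ring is a quotient of $A$. The signature is injective on $A$ in each degree, so the quotient is $A$ itself.
\end{proof}

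We may now use the results of \cite{T} for $\cS$. By \cite[Theorems 4.12, 4.16, 5.12 and 7.9]{T}, there is an equivalence of stable $\infty$-categories $\cS\simeq\syn_{\F}$, under which $\rho$ is the deformation parameter up to sign. The cofiber $\bS/\rho$ is an algebra whose category of modules is $\mathcal D(\A_*\text{-}\Com_*)$, and
\begin{equation}\label{ext}
\Pi_d(\bS/\rho)_w\cong\ext_{\A_*}^{-d-w,-w}(\F,\F).
\end{equation}

\begin{dfn}
An object $E\in\cS$ is flat if $\Pi_0(E)$ is a flat $A$-module and $\pi_{**}(\bS)\otimes_A\Pi_0(E)\to\pi_{**}(E)$ is bijective.
\end{dfn}

Flat objects are closed under sums, retracts, filtered colimits and smash products. A map between flat objects is an equivalence as soon as it is bijective on $\Pi_0$.

Choose a homogeneous basis $\{b\}$ of $R_T$ over $\F[\rho]$, with $1$ as its only element of degree $0$, and lift it to $\Pi_0(\un_T)$. We get a map
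\begin{equation}\label{basis}
E_T\coloneqq\bigvee_b\Sigma^{-|b|,-|b|}\bS\longrightarrow\cO_T,
\end{equation}
which we take to be the unit on the summand indexed by $1$. It is an equivalence after smashing with $\mbp$. By Lemma \ref{hurewicz}, $\eta$ acts invertibly on its cofiber.

\begin{thm}\label{flat}
For every preordered field $(k,T)$, the algebra $\cO_T$ is flat, and the maps $2^w\sgn:\Pi_0(\cO_T)_w\to I_T^w$ are isomorphisms. Consequently,
$$\pi_{**}(\un_T)\cong\pi_{**}(\bS)\otimes_AI_T^*.$$
\end{thm}
\begin{proof}
Put $B=\Pi_0(\cO_T)$. Suppose first that $k$ is finitely generated, and let $N$ be the $2$-cohomological dimension of $k(\sqrt{-1})$. By the Milnor conjecture, $\km_*(k)/\rho$ embeds in $\km_*(k(\sqrt{-1}))$. Hence $|b|\leq N$ for all basis elements $b$. By \eqref{ext}, the homotopy of $E_T/\rho$ vanishes in Milnor degrees above $N$, so $E_T/\rho$ is complete. So is $\cO_T/\rho$, by Lemma \ref{complete}. It follows that \eqref{basis} induces an equivalence
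\begin{equation}\label{modrho}
E_T/\rho\simeq\cO_T/\rho.
\end{equation}

As $\rho$ is injective on $A$, the map $\Pi_1(E_T)\to\Pi_1(E_T/\rho)$ is surjective. By \eqref{modrho}, so is $\Pi_1(\cO_T)\to\Pi_1(\cO_T/\rho)$. Therefore $\rho$ is injective on $B$, and $B/\rho$ is free over $A/\rho$. By Proposition \ref{generic}, $B[\rho^{-1}]=C(X_T,\Z)[\rho^{\pm1}]$ is flat over $A[\rho^{-1}]=\Z[\rho^{\pm1}]$. These facts show that $\mathrm{Tor}^A_{>0}(B,M)=0$ when $M$ is $\rho$-power torsion and when $\rho$ is invertible on $M$. For any $M$, the kernel and cokernel of $M\to M[\rho^{-1}]$ are $\rho$-power torsion. Hence $B$ is flat.

We thus have a natural transformation of homology theories on $\cS$:
$$\pi_{**}(E)\otimes_AB\longrightarrow\pi_{**}(E\wedge\cO_T).$$
It is bijective for $E=\bS/\rho$ by \eqref{modrho}, and for $E=\bS[\rho^{-1}]$ by Proposition \ref{generic}. The twists of these two objects generate $\cS$, so it is bijective for $E=\bS$. This proves that $\cO_T$ is flat.

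In general, write $k$ as the union of its finitely generated subfields $k_i$. Every $T$-Pfister form is defined over one of them, so $\cO_T\simeq\colim_i\cO_{T\cap k_i}$ by continuity \cite[Appendix A]{H}. Hence $\cO_T$ is flat.

Finally, flatness implies that $B$ embeds in $B[\rho^{-1}]$, so the signature is injective on each $B_w$. The group $B_w$ is generated by the classes $\eta^m[a_1]\cdots[a_{w+m}]$. Their images under $2^w\sgn$ are $\pm2^{w+m}\cdot\mathbf 1_{\{a_1<0,\dots,a_{w+m}<0\}}$, and these generate $I_T^w$.
\end{proof}

\begin{cor}\label{invariance}
A morphism of preordered fields that induces an isomorphism of spaces of orderings induces an equivalence of cellular isotropic categories. In particular, $\cO_P\simeq\bS$ and $\SH^P_{cell}(k)\simeq\syn_{\F}$ for every ordering $P$ of every field $k$.
\end{cor}
\begin{proof}
The induced map of flat algebras is bijective on $\Pi_0$.
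\end{proof}

\begin{rem}
Since $R_T=I_T^*/\eta$ has no $\rho$-torsion, it embeds in $C(X_T,\F)[\rho]$. This recovers the theorem of Dickmann and Miraglia that $W_T\cap2^wC(X_T,\Z)=I_T^w$ for $w\geq0$ \cite{DM}.
\end{rem}

\section{Signatures and the Adams filtration}

In synthetic spectra, divisibility by the deformation parameter measures Adams filtration \cite[Lemma 9.15 and Corollary 9.21]{BHS2}. In the grading of \cite[Proposition 7.8]{T}, this says that the image of $\sgn:\pi_{p,q}(\bS)\to\pi_{p-q}$ is $F^{2q-p}\pi_{p-q}$.

\begin{thm}\label{signatures}
The image of $\sgn:\pi_{p,q}(\un_T)\to C(X_T,\pi_{p-q})$ is generated by the functions $\alpha\cdot\mathbf 1_{\{a_1<0,\dots,a_j<0\}}$ with $j\geq0$, $a_i\in k^\times$ and $\alpha\in F^{2q-p+j}\pi_{p-q}$.
\end{thm}
\begin{proof}
The $A$-module $\Pi_0(\un_T)$ is generated by the products $[a_1]\cdots[a_j]$. By Theorem \ref{flat}, the group $\pi_{p,q}(\un_T)$ is generated by the classes $x[a_1]\cdots[a_j]$ with $x\in\pi_{p+j,q+j}(\bS)$. Now take signatures.
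\end{proof}

View orderings as characters of $G_T$. A finite fan is a non-empty finite subset of $X_T$ that is an affine subspace of the $\F$-vector space of characters.

\begin{cor}\label{fans}
Let $C\subset X_T$ be a fan with $2^e$ elements. For every $x$ in $\pi_{p,q}(\un_T)$, and in particular for every $x$ in the ordinary motivic stable stem $\pi_{p,q}(\un)$ of $k$, we have
$$\sum_{P\in C}\sgn_P(x)\in F^{2q-p+e}\pi_{p-q}.$$
\end{cor}
\begin{proof}
It suffices to treat the generators of Theorem \ref{signatures}. If $j\geq e$ there is nothing to prove. If $j<e$, the number of points of $C$ satisfying $j$ affine conditions is divisible by $2^{e-j}$, and multiplication by $2$ raises Adams filtration.
\end{proof}

For $p=q=0$ this is the classical congruence $\sum_{P\in C}\sgn_P(x)\equiv0$ modulo $|C|$ for quadratic forms \cite{BB}. In the other direction, orderings detect the Adams filtration.

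\begin{cor}
Let $k=\R((t_1))\cdots((t_e))$, let $T$ be its set of squares, and fix $P\in X_T$. A class $\alpha\in\pi_n$ has Adams filtration at least $e$ if and only if some element of $\pi_{2n,n}(\un_T)$ has signature $\alpha$ at $P$ and $0$ at every other ordering.
\end{cor}
\begin{proof}
The space $X_T$ is a fan with $2^e$ elements, and $P$ is defined by $e$ inequalities. Apply Theorem \ref{signatures} and Corollary \ref{fans}.
\end{proof}

\section{Finite spaces of orderings}

Finite spaces of orderings are built from a point by direct sums and group extensions. We determine the effect of each operation on $\cO_T$.

Give $\cS$ the Chow $t$-structure, whose non-negative part is generated by the objects $\Sigma^{2q,q}\bS$. It is compatible with the smash product, so its truncation $\tau_{\leq0}$ takes non-negative algebras to algebras.

\begin{lem}\label{augmentation}
The algebra $\cO_T$ is Chow non-negative, and its unit induces equivalences $\bS/\rho\simeq\tau_{\leq0}\bS\simeq\tau_{\leq0}\cO_T$. In particular, there is a map of algebras $\cO_T\to\bS/\rho$, natural in $(k,T)$.
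\end{lem}
\begin{proof}
The object $\Sigma^{-w,-w}\bS$ lies in Chow degrees $\geq w$. By \eqref{ext}, $\bS/\rho$ lies in Chow degrees $\leq0$. Hence $\bS/\rho\simeq\tau_{\leq0}\bS\simeq\tau_{\leq0}E_T$. Every shift of $\bS[\eta^{-1}]=\colim_w\Sigma^{-w,-w}\bS$ lies in Chow degrees $\geq m$ for all $m$. The same then holds for every object on which $\eta$ is invertible, and in particular for the cofiber of \eqref{basis}.
\end{proof}

Let $U$ be the complement of finitely many rational points $c_i$ in the affine line over $\Q$, with coordinate $x$. Write $\bS^U$ for the dual of $\bS\wedge\Sigma^\infty_+U$. It is an algebra in $\cS$, free as an $\bS$-module on $1$ and the classes $[x-c_i]$. Each point of $U(k)$ gives a map of algebras $\bS^U\to\cO_T$. We put $\bD\coloneqq\bS^{\gm}$.

Recall that $X_T$ is the direct sum of $X_{T_1}$ and $X_{T_2}$ if it is their disjoint union and $G_T\to G_{T_1}\times G_{T_2}$ is bijective.

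\begin{prop}\label{sum}
If $X_T$ is the direct sum of $X_{T_1}$ and $X_{T_2}$, there is an equivalence of algebras
$$\cO_T\simeq\cO_{T_1}\times_{\bS/\rho}\cO_{T_2}.$$
Likewise, evaluation at $1$ and $-1$ gives $\bD\simeq\bS\times_{\bS/\rho}\bS$.
\end{prop}
\begin{proof}
Lemma \ref{augmentation} provides a map from $\cO_T$ to the fiber product. An ordering in $X_{T_i}$ gives a retraction $\cO_{T_i}\to\bS$ by Corollary \ref{invariance}, and the map to $\bS/\rho$ factors through it. Let $N_i$ be the fiber of this retraction. As an $\bS$-module, the fiber product is
$$N_1\vee N_2\vee\bS\vee\Sigma^{-1,-1}\bS,$$
so it is flat. Since $\Pi_1(\bS)\to\Pi_1(\bS/\rho)$ is surjective, its $\Pi_0$ is $I_{T_1}^*\times_{A/\rho}I_{T_2}^*$, where $A/\rho=\F[\eta]$.

In Milnor degree $w\geq1$ this group is $I_{T_1}^w\oplus I_{T_2}^w$. It equals $I_T^w$, because an element of $G_{T_i}$ extends by $1$ to an element of $G_T$. In degree $w\leq0$ it consists of the pairs of signatures with the same parity, which form $\Z+I_T=W_T$. So our map is bijective on $\Pi_0$, and is an equivalence.

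The argument for $\bD$ is the same. Here $\tau_{\leq0}\bD\simeq\bS/\rho$, and the basis $1,[x]$ is sent to the basis $(1,1),(0,\rho)$ of $A\times_{A/\rho}A$.
\end{proof}

A valuation $v:k^\times\to\Gamma$ with maximal ideal $\mathfrak m$ is fully compatible with $T$ if $1+\mathfrak m\subset T$. In that case $T$ induces a preordering $\overline T$ of the residue field $\kappa$. Choose elements $(a_j)_{j\in J}$ whose values form a basis of $\Gamma/v(T^\times)$. By the Baer--Krull theorem \cite[Chapter 3]{La}, the residue ordering and the signs of the $a_j$ give a homeomorphism
$$X_T\cong X_{\overline T}\times\{\pm1\}^J,$$
and $G_T$ is generated by $G_{\overline T}$ and the $a_j$. A space of this form is called a group extension of $X_{\overline T}$.

\begin{prop}\label{extension}
In this situation there is an equivalence of algebras $\cO_T\simeq\cO_{\overline T}\wedge\bD^{\wedge J}$.
\end{prop}
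\begin{proof}
Every ordering in $X_T$ extends uniquely to the henselization of $k$, and every square class of the henselization is represented in $k$. By Corollary \ref{invariance}, we may assume that $v$ is henselian. Since $\kappa$ has characteristic zero, it lifts to a subfield of $k$, and then $\overline T\subset T$. This subfield and the elements $a_j$ define a map of flat algebras
$$\cO_{\overline T}\wedge\bD^{\wedge J}\longrightarrow\cO_T.$$
On $\Pi_0$ it is bijective after inverting $\rho$, by Proposition \ref{generic}, and so it is injective. By Theorem \ref{flat}, the class $[a]$ depends only on the image of $a$ in $G_T$. The formula for $[ab]$ then shows that the map is surjective on $\Pi_0$.
\end{proof}

We use the following facts about a finite space of orderings $X$.
\begin{enumerate}
\item It is uniquely a direct sum of indecomposable spaces. It is also a group extension $X_0\times\{\pm1\}^e$ of a space $X_0$ that is not a proper group extension, and $X_0$ is unique up to isomorphism. The only decomposable space with $e\geq1$ is the one with two points \cite[Chapter 4]{Ma}.
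\item If $X$ is indecomposable and not a point, then $e\geq1$. If moreover $X=X_T$, there is a valuation fully compatible with $T$ such that $v(T^\times)\neq\Gamma$ (see \cite{Br,Cr} and \cite[Chapters 3 and 4]{Ma}).
\end{enumerate}

\begin{dfn}
Define an algebra $\cO(X)$ recursively. If $X$ is a point, put $\cO(X)=\bS$. If $X$ is a direct sum of indecomposable spaces $X_1,\dots,X_m$ with $m\geq2$, put
$$\cO(X)=\cO(X_1)\times_{\bS/\rho}\dots\times_{\bS/\rho}\cO(X_m),$$
where the maps to $\bS/\rho$ are the Chow truncations. Otherwise put $\cO(X)=\cO(X_0)\wedge\bD^{\wedge e}$.
\end{dfn}

\begin{thm}\label{finite}
If $X_T$ is finite, then $\cO_T\simeq\cO(X_T)$. Hence there is a symmetric monoidal equivalence
$$\SH^T_{cell}(k)\simeq\cO(X_T)\text{-}\Mod.$$
\end{thm}
\begin{proof}
We argue by induction on $|X_T|$. The case of a point is Corollary \ref{invariance}, and the decomposable case follows from Proposition \ref{sum}. In the remaining case, fact (2) and Proposition \ref{extension} give
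$$\cO_T\simeq\cO(X_{\overline T})\wedge\bD^{\wedge d},\qquad X_{\overline T}\cong X_0\times\{\pm1\}^{e-d},$$
for some $d\geq1$. It remains to see that $\cO(X_{\overline T})\simeq\cO(X_0)\wedge\bD^{\wedge(e-d)}$. This holds by definition if $e=d$ or if $X_{\overline T}$ is indecomposable. Otherwise $X_{\overline T}$ has two points, and the claim is the second part of Proposition \ref{sum}.
\end{proof}

\begin{thm}\label{two}
Let $P\neq P'$ be orderings of a field $k$. Then the category of cellular $\un_P\wedge\un_{P'}$-modules is equivalent to $\mathcal D(\A_*\text{-}\Com_*)$.
\end{thm}
\begin{proof}
Put $T=P\cap P'$, so that $X_T$ is the direct sum of $\{P\}$ and $\{P'\}$. The spectrum $\cX_P\wedge\cX_{P'}$ is a colimit of products of quadrics that have points over neither $k_P$ nor $k_{P'}$. It is killed by $\un_T$, by Proposition \ref{killed}. Hence $\un_P\wedge\un_{P'}$ is the pushout of $\un_P\leftarrow\un_T\to\un_{P'}$ in $\SH(k)$.

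Let $\cO$ be the algebra in $\cS$ attached to $\un_P\wedge\un_{P'}$ in the same way as $\cO_T$ is attached to $\un_T$. Then $\cO$ is the pushout of $\cO_P\leftarrow\cO_T\to\cO_{P'}$ in $\cS$. By Proposition \ref{sum}, the unit of $\cO$ identifies it with the truncation $\tau_{\leq0}\bS\simeq\bS/\rho$. We conclude by \cite[Theorem 5.12]{T}.
\end{proof}

\section{Fields of small stability index}

Infinite spaces of orderings have no recursive description in general. We compare two fields directly instead.

Let $(k,T)$ and $(k',T')$ be preordered fields whose spaces of orderings are both identified with $(X,G)$. Put $\cO=\cO_T$ and $\cO'=\cO_{T'}$. Let $\cL$ be the colimit of the algebras $\bS[\rho^{-1}]^Y$ over the finite quotients $Y$ of $X$. The space of algebra maps from $\bS[\rho^{-1}]^Y$ to a $\rho$-periodic algebra is discrete, and its points are the $Y$-indexed decompositions of $1$ into orthogonal idempotents. So Proposition \ref{generic} gives canonical equivalences $\cO[\rho^{-1}]\simeq\cL\simeq\cO'[\rho^{-1}]$. Define
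$$\cP\coloneqq\cO\times_\cL\cO'.$$
Our aim is to construct a section of $\cP\to\cO$. We begin by showing that the Steinberg relation holds in $\cP$.

\begin{lem}\label{path}
Up to homotopy, the algebra map $\bD\to\cO_T$ defined by $a\in k^\times$ depends only on the class of $a$ in $G_T$.
\end{lem}
\begin{proof}
Let $t\in T^\times$, and let $V\subset\mathbb P^1_k$ be the complement of the zeros of $(u_0^2+u_1^2)(u_0^2+tu_1^2)$. By homotopy purity and Proposition \ref{killed}, the inclusion $V\to\mathbb P^1_k$ becomes an equivalence after smashing with $\un_T$. Any two rational points of $\mathbb P^1_k$ are $\mathbb A^1$-homotopic. Hence $(1:0)$ and $(0:1)$ define homotopic algebra maps $\un_T^V\to\un_T$. The morphism
$$V\to\gm,\qquad(u_0:u_1)\mapsto a\,\frac{u_0^2+tu_1^2}{u_0^2+u_1^2},$$
takes the values $a$ and $at$ at these points.
\end{proof}

For $U$ as in Section 6, the algebra $\bS^U[\rho^{-1}]$ is a product of copies of $\bS[\rho^{-1}]$ indexed by $\pi_0U(\R)$. So the space of algebra maps $\bS^U\to\cL$ is discrete. A homotopy class of algebra maps $\bS^U\to\cP$ is therefore the same as a pair of homotopy classes of maps to $\cO$ and $\cO'$ that induce the same function $X\to\pi_0U(\R)$. By Lemma \ref{path}, each $g\in G$ defines a homotopy class of maps $\bD\to\cP$, and hence an element $[g]\in\Pi_0(\cP)_1$.

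\begin{lem}\label{steinberg}
If $g,h\in G$ are not both negative at any point of $X$, then $[g][h]=0$ in $\Pi_0(\cP)$.
\end{lem}
\begin{proof}
Since $[1]=0$, we may assume that $g\neq1$ and $h\neq1$. Choose representatives $a,b\in k^\times$. Then $T-aT$ is a preordering, and $b$ is positive at all of its orderings. So $b=t-at'$ with $t,t'\in T$, and $t'\neq0$ because $h\neq1$. If $t\neq0$, put $x=at'/t$. If $t=0$, write $1=au^2-av^2$ with $u,v\neq0$ and put $x=au^2$. In both cases $x$ represents $g$ and $1-x$ represents $h$. Choose $x'\in k'$ in the same way.

Let $U$ be the complement of $0$ and $1$ in the affine line. The points $x$ and $x'$ induce the same function $X\to\pi_0U(\R)$, so they define a map $\bS^U\to\cP$. It sends $[x][1-x]$ to $[g][h]$. The former class vanishes after inverting $\rho$, and $\Pi_0(\bS^U)$ is a free $A$-module. Hence it is zero.
\end{proof}

The cofiber of $\cP\to\cO$ is $\cL/\cO'$, and the obstructions lie in its homotopy.

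\begin{lem}\label{vanishing}
Suppose that the stability index is at most $7$. Then $\Pi_d(\cL/\cO')_w=0$ for $d=1$ and $w\geq5$, and also for $d\geq2$ and $w\geq3$.
\end{lem}
\begin{proof}
The Adams $E_2$-page of the sphere vanishes in filtration $0$ in positive stems, and in filtration $1$ in stem $2$. By \eqref{ext}, $\Pi_d(\bS/\rho)$ is concentrated in Milnor degrees $\leq-2$ for $d=1$, and $\leq-4$ for $d\geq2$. Theorem \ref{flat} gives
$$\Pi_d(\cO'/\rho)\cong\Pi_d(\bS/\rho)\otimes_{A/\rho}I_{T'}^*/\rho,$$
and $I_{T'}^*/\rho$ vanishes above degree $7$ by hypothesis. So $\Pi_d(\cO'/\rho)$ is concentrated in degrees $\leq5$ for $d=1$, and $\leq3$ for $d\geq2$. Finally, $\cL/\cO'$ has an exhaustive filtration with quotients $\Sigma^{j,j}\cO'/\rho$ for $j\geq1$, and $\Sigma^{j,j}$ lowers Milnor degrees by $j$.
\end{proof}

\begin{thm}\label{seven}
Let $(k,T)$ and $(k',T')$ be preordered fields with isomorphic spaces of orderings, of stability index at most $7$. Then every isomorphism between these spaces is induced by an equivalence of algebras $\cO_T\simeq\cO_{T'}$. In particular, there is a symmetric monoidal equivalence
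$$\SH^T_{cell}(k)\simeq\SH^{T'}_{cell}(k').$$
\end{thm}
\begin{proof}
Let $\cS^{\geq m}$ be the localizing subcategory generated by the objects $\Sigma^{0,-w}\bS$ with $w\geq m$. Then $\cS^{\geq m}\wedge\cS^{\geq n}\subset\cS^{\geq m+n}$. By Proposition \ref{mbp}, objects of $\cS^{\geq m}$ have no $\mbp$-homology in Milnor degrees below $m$.

Given an algebra $\cC$ and a map $\Sigma^{-1}V\to\cC$ in $\cS$, we say that $\cC\wedge_{\Sym(\Sigma^{-1}V)}\bS$ is obtained from $\cC$ by attaching $V$. This algebra has an exhaustive filtration with quotients $\cC\wedge\Sym^j(V)$ for $j\geq0$.

We will construct $0$-connective algebras $\cC_1\to\cC_2\to\cdots$ in $\cS^{\geq0}$, with compatible maps to $\cP$, such that the cofiber $N_d$ of $\cC_d\to\cO$ has two properties:
\begin{itemize}
\item[(a)] $N_d$ is $d$-connective;
\item[(b)] the $\mbp$-homology of $N_d$ vanishes in Milnor degrees $\leq2$.
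\end{itemize}

\emph{The algebra $\cC_1$.} Choose elements $(g_j)_{j\in J}$ which, together with $-1$, form a basis of $G$. They define a map $\cC_0\coloneqq\bD^{\wedge J}\to\cP$. Every $g\in G$ is a signed monomial in the $g_j$. It therefore defines a map $\bD\to\cC_0$ and a class $[g]\in\Pi_0(\cC_0)$, which maps to the class $[g]$ of $\cP$. In particular, $\Pi_0(\cC_0)\to\Pi_0(\cO)$ is surjective. On $\mbp$-homology, $\cC_0\to\cO$ is the quotient map
$$R\coloneqq\Sym_{\F}(G)/(g^2+\rho g:g\in G)\longrightarrow R_T.$$
The annihilator of a non-zero pure symbol in $\km_*(k)$ is generated in degree $1$ \cite[Theorem 3.3]{OVV}. Hence $R_T=\km_*(k)/(\{t\}:t\in T^\times)$. The kernel of $R\to R_T$ is thus generated by products $gh$, where $g$ and $h$ are the classes of some $x$ and $1-x$.

Choose such products forming a basis of the kernel in degree $2$. Let $\cC_1$ be obtained from $\cC_0$ by attaching one copy of $\Sigma^{-1,-2}\bS$ along each corresponding class $[g][h]$. By Lemma \ref{steinberg}, the map to $\cP$ extends over $\cC_1$. Property (a) holds by the surjectivity noted above. Modulo $\cS^{\geq3}$, the object $\cC_1$ is the cofiber of $\bigvee\Sigma^{-2,-2}\bS\to\cC_0$. Since the chosen products form a basis, property (b) follows.

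Moreover, $\Pi_0(\mbp\wedge\cC_1)=\Pi_0(\cC_1)/\eta$ is the quotient of $R$ by the chosen products, which is $R_T$. As $\Pi_1(\mbp\wedge\cO)=0$, we get
\begin{equation}\label{first}
\Pi_1(\mbp\wedge N_1)=0.
\end{equation}

\emph{The inductive step.} Suppose that $\cC_d$ has been constructed. By (b) and Lemma \ref{hurewicz}, each element of $\Pi_d(N_d)$ of Milnor degree $\leq2$ is divisible by $\eta$. So $\Pi_d(N_d)$ is generated over $A$ in degrees $\geq3$. If $d=1$, then \eqref{first} shows that all elements are divisible by $\eta$, and we may choose the generators in degrees $\geq5$. The generators define a map
$$V=\bigvee_i\Sigma^{d-w_i,-w_i}\bS\longrightarrow N_d$$
that is surjective on $\Pi_d$. Consider the cofiber sequence
$$\cof(\cC_d\to\cP)\longrightarrow N_d\longrightarrow\cL/\cO'.$$
By Lemma \ref{vanishing}, the map from $V$ lifts to the first term. A lift amounts to a map $\Sigma^{-1}V\to\cC_d$ together with a nullhomotopy of its composite to $\cP$. Attaching $V$ along it gives an algebra $\cC_{d+1}$ with a map to $\cP$. In the cofiber sequence
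$$\cC_{d+1}/\cC_d\longrightarrow N_d\longrightarrow N_{d+1},$$
the first term is $d$-connective and lies in $\cS^{\geq3}$, and the first map is surjective on $\Pi_d$. Hence $N_{d+1}$ satisfies (a) and (b).

\emph{Conclusion.} By (a), the composite $\colim_d\cC_d\to\cP\to\cO$ is an equivalence. The other projection of $\cP$ then gives a map of algebras $\cO\to\cO'$ over $\cL$. It preserves signatures, so it is bijective on $\Pi_0$ by Theorem \ref{flat}. Both algebras are flat, so it is an equivalence.
\end{proof}

\begin{rem}
The bound on the stability index enters only through Lemma \ref{vanishing}. Beyond it, the first possible obstructions come from cubic syzygies among Steinberg relations, and take values in $\pi_2$ and $\pi_3$. We do not know whether they always vanish. The categorical part of Question \ref{mainques} therefore remains open for infinite spaces of stability index at least $8$.
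\end{rem}

\begin{thebibliography}{BHS2}
\footnotesize

\bibitem[B]{B} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem[BBX]{BBX} T. Bachmann, R. Burklund, Z. Xu, \emph{Motivic stable stems and Galois approximations of cellular categories}, preprint (2025).

\bibitem[BH]{BH} T. Bachmann, M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem[BHo]{BHo} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[BB]{BB} E. Becker, L. Br\"ocker, \emph{On the description of the reduced Witt ring}, J. Algebra 52 (1978).

\bibitem[Br]{Br} L. Br\"ocker, \emph{\"Uber die Anzahl der Anordnungen eines kommutativen K\"orpers}, Arch. Math. 29 (1977).

\bibitem[BHS]{BHS} R. Burklund, J. Hahn, A. Senger, \emph{Galois reconstruction of Artin--Tate $\R$-motivic spectra}, arXiv:2010.10325.

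\bibitem[BHS2]{BHS2} R. Burklund, J. Hahn, A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023).

\bibitem[Cr]{Cr} T. Craven, \emph{Characterizing reduced Witt rings of fields}, J. Algebra 53 (1978).

\bibitem[DM]{DM} M. Dickmann, F. Miraglia, \emph{Lam's conjecture}, Algebra Colloq. 10 (2003).

\bibitem[GWX]{GWX} B. Gheorghe, G. Wang, Z. Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. 226 (2021).

\bibitem[H]{H} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem[La]{La} T. Y. Lam, \emph{Orderings, valuations and quadratic forms}, CBMS Regional Conf. Ser. in Math. 52, Amer. Math. Soc. (1983).

\bibitem[LM]{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer (2007).

\bibitem[Ma]{Ma} M. Marshall, \emph{Spaces of orderings and abstract real spectra}, Lecture Notes in Math. 1636, Springer (1996).

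\bibitem[Mo]{Mo} F. Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer (2012).

\bibitem[OVV]{OVV} D. Orlov, A. Vishik, V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

\bibitem[P]{P} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem[S]{S} J. P. Schemeil, \emph{The motivic tt-geometry of real quadrics}, arXiv:2603.26492.

\bibitem[SS]{SS} J. P. Schemeil, F. Sparks, \emph{Tate and Artin--Tate motivic tensor-triangular geometry}, arXiv:2610.40806.

\bibitem[T]{T} F. Tanania, \emph{Real isotropic motivic spectra}, arXiv:2511.22560.

\bibitem[T1]{T1} F. Tanania, \emph{Cellular objects in isotropic motivic categories}, Geom. Topol. 27 (2023).

\bibitem[V]{V} A. Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022).

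\end{thebibliography}

\end{document}
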